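\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}
\usepackage{hyperref}

\title[Splitting forcing and the weak Sacks property]{A short proof that splitting forcing fails the weak Sacks property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\SP}{\mathbb{SP}}
\newcommand{\xgen}{x_{\operatorname{gen}}}
\newcommand{\dxgen}{\dot x_{\operatorname{gen}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Schilhan's theorem that the weak Sacks property fails for splitting forcing below every condition. Each splitting tree has an explicitly defined splitting subtree whose branches take the value $1$ at most twice on each of a sequence of larger and larger finite sets, and the theorem follows by counting. The same subtree shows that splitting forcing always makes the ground model reals null.
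\end{abstract}

\maketitle

\section{Introduction}

This note is about the forcing with \emph{splitting trees}, which adds a splitting real and otherwise has much in common with Sacks forcing. By a \emph{tree} we mean a non-empty set $T \subseteq 2^{<\omega}$ containing all initial segments of its elements, the \emph{nodes}. We write $[T]$ for its set of infinite branches, $|t|$ for the length of a node $t$, and $T \restriction t$ for the tree of those nodes of $T$ that are comparable with $t$. For $x \in 2^\omega$ and $I \subseteq \omega$, we abbreviate $\{m \in I : x(m) = 1\}$ by $x \cap I$.

\begin{definition}
A set $X \subseteq 2^{\leq\omega}$ \emph{covers} $b \subseteq \omega$ if, at each position $m \in b$, both values $0$ and $1$ are taken by members of $X$. A tree $T$ is a \emph{splitting tree} if each of the trees $T \restriction t$, for $t \in T$, covers some cofinite set. \emph{Splitting forcing} $\SP$ is the set of these trees, with $S \leq T$ meaning $S \subseteq T$.
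\end{definition}

Let $\dxgen$ name the generic real. The one fact about $\SP$ that we need is the following, which is standard for tree forcings: if $t \in R \in \SP$, then $R \restriction t$ is a condition below $R$, and it forces that $\dxgen$ is a branch of $R$ extending $t$. By density, it follows that $\xgen$ splits every infinite set $b \subseteq \omega$ of the ground model, i.e.\ takes both values infinitely often on $b$.

Splitting trees were used by Spinas \cite{Spinas2004} to characterize the analytic $\omega$-splitting families, and $\SP$ is proper and $\omega^\omega$-bounding by work of Shelah \cite{Shelah1992}. Laguzzi, Mildenberger and Stuber-Rousselle \cite{LMSR} asked whether it has the Sacks property. They gave a partial negative answer in \cite[Section 9]{LMSRdensity}, where they construct a particular splitting tree whose nodes rarely take the value $1$. Schilhan observed in \cite[Remark 4.4]{Schilhan2021} that failure below \emph{some} condition follows from a result of Zapletal \cite[Proposition 4.1.29]{Zapletal2008}. He then proved that even the \emph{weak} Sacks property fails below \emph{every} condition \cite[Theorem 2.8]{Schilhan2021}.

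Schilhan's argument, the only earlier proof of this theorem known to us, has three steps. First, by \cite[Proposition 4.16]{Schilhan2020}, a given splitting tree has a splitting subtree whose branches are mutually Cohen generic over a countable model. Second, by genericity, no finite set of these branches covers a cofinite set. Third, a compactness argument produces a name that cannot be captured. The difficulty lies in the first step, a construction that has to handle all finite tuples of nodes. Schilhan comments that he knows of no simpler way to obtain a subtree as in the second step.

In Section 2 we prove the theorem without any of these steps. The subtree is given by a formula rather than built by a fusion, and checking that it is a splitting tree only requires extending one node at a time. Two ideas come from the earlier work: that of using branches with few $1$'s, as in \cite{LMSRdensity}, and that of capturing so few pieces of branches that they cannot cover, as in \cite[Lemma 2.5]{Schilhan2021}. What we add is a way to find such branches inside an arbitrary splitting tree, by counting $1$'s only along a sufficiently thin set of positions. In Section 3 we use the same subtree to extend Zapletal's result to all conditions.

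\section{The weak Sacks property}

We begin with the property in question.

\begin{definition}
A forcing $\mathbb{P}$ has the \emph{weak Sacks property} if the following holds whenever $p \in \mathbb{P}$, $g \in \omega^\omega$ tends to infinity and $\dot y$ names a member of $\omega^\omega$. There are $q \leq p$, an infinite $a \subseteq \omega$ and sets $H(n) \subseteq \omega$ with $|H(n)| \leq g(n)$, for $n \in a$, such that
$$q \Vdash \forall n \in a \, (\dot y(n) \in H(n)).$$
In this situation we say that $q$ \emph{captures} $\dot y$ \emph{with width} $g$.
\end{definition}

\begin{lemma}\label{lem:thin}
For every splitting tree $T$ there are a splitting tree $S \leq T$ and pairwise disjoint sets $I_k \subseteq \omega$ with $|I_k| = 2k+1$, for $k \in \omega$, such that every node of $S$ takes the value $1$ at most twice on each $I_k$.
\end{lemma}

\begin{proof}
As $T$ is a splitting tree with finite levels, we can choose $n_0 < n_1 < \cdots$ so that $T \restriction t$ covers $[n_{r+1}, \omega)$ whenever $t \in T$ and $|t| \leq n_r + 1$. In other words:
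\begin{itemize}
\item[$(*)$] If $t \in T$, $|t| \leq n_r + 1$, $m \geq n_{r+1}$ and $i \in 2$, then $t$ has an extension in $T$ of length $m+1$ with value $i$ at $m$.
\end{itemize}
Divide the $n_r$ into the consecutive blocks $I_k = \{n_r : k^2 \leq r < (k+1)^2\}$, and let $S$ be the set of finite initial segments of members of
$$C = \{x \in [T] : |x \cap I_k| \leq 2 \text{ for all } k \in \omega\}.$$
Applying $(*)$ repeatedly, starting from the empty node, gives a branch of $T$ with value $0$ at $n_1, n_2, \dots$. Hence $C \neq \emptyset$, and it only remains to show that $S \restriction s$ covers a cofinite set for each $s \in S$.

Take $x \in C$ extending $s$, and take $j$ such that $n_j \geq |s|$ and $n_j$ is the last element of a block. We show that $S \restriction s$ covers $[n_{j+1}, \omega)$. Given $m \geq n_{j+1}$ and $i \in 2$, let $l \geq j$ be such that $n_{l+1} \leq m < n_{l+2}$. Starting from $x \restriction (n_j + 1)$, use $(*)$ to prescribe values at the following positions, from left to right (the first group is empty if $l = j$):
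$$\underbrace{n_{j+1}, \dots, n_l}_{\text{value } 0}, \qquad \underbrace{m}_{\text{value } i}, \qquad \underbrace{n_{l+3}, n_{l+4}, \dots}_{\text{value } 0}.$$
The step to $m$ is allowed because it starts from a node of length $n_l + 1$ and $m \geq n_{l+1}$. The step to $n_{l+3}$ is allowed because it starts from a node of length $m + 1 \leq n_{l+2}$. Every other step goes from some $n_r$ to $n_{r+1}$.

The result is a branch $z \in [T]$ that extends $s$ and has $z(m) = i$. On the blocks up to $n_j$ it agrees with $x$. On all later blocks together, it can take the value $1$ only at $n_{l+1}$ and $n_{l+2}$. Thus $z \in C$, and $z \restriction (m+1)$ is a node of $S \restriction s$ with value $i$ at $m$.
\end{proof}

\begin{thm}[Schilhan]\label{thm:main}
The weak Sacks property fails for $\SP$ below every condition. In fact, every $T \in \SP$ has an extension $S$ such that, for each $g \in \omega^\omega$ tending to infinity, some name for a member of $\omega^\omega$ is not captured with width $g$ by any $R \leq S$.
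\end{thm}

\begin{proof}
Let $S$ and $\langle I_k : k \in \omega \rangle$ be given by Lemma~\ref{lem:thin}. Identify the finite subsets of $\omega$ with natural numbers through a fixed bijection, and let $\dot y$ name the function
$$n \mapsto \dxgen \cap I_{g(n)}.$$
Then $S$ forces that $\dot y(n)$ has at most two elements, for every $n$.

Suppose that $R \leq S$ captures $\dot y$ with width $g$, as witnessed by $a$ and $H$. Since $R$ covers a cofinite set and $g$ tends to infinity, there is $n \in a$ such that $R$ covers $I_{g(n)}$. We may discard from $H(n)$ all sets with more than two elements. Then
$$\Big|\bigcup H(n)\Big| \leq 2g(n) < |I_{g(n)}|,$$
so some $m \in I_{g(n)}$ belongs to no member of $H(n)$. Pick $t \in R$ with $t(m) = 1$. Now $R \restriction t$ forces $m \in \dot y(n)$, and therefore $\dot y(n) \notin H(n)$. This is a contradiction.
\end{proof}

It is essential in Lemma~\ref{lem:thin} that $1$'s are counted only on a suitably chosen set of positions. For instance, the reals $x$ with $x(2n) \neq x(2n+1)$ for all $n$ are the branches of a splitting tree, and each of them takes the value $1$ on a set of density $1/2$.

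\begin{remark}
The lemma also yields the intermediate result of \cite{Schilhan2021}, that the trees which are not \emph{finitely covering} are dense in $\SP$. Indeed, any $r$ branches of $S$ have a common zero in each $I_k$ with $k \geq r$, so they do not cover a cofinite set. Moreover, as in \cite{Schilhan2021}, the name $\dot y$ is a continuous function of the generic real. Consequently the negative partition relation of \cite[Theorem 3.2]{Schilhan2021}, which is deduced there from the existence of such names, does not need mutual genericity either.
\end{remark}

\section{The ground model reals}

Zapletal's result mentioned in the introduction says that some splitting tree forces the ground model reals to be Lebesgue null (see also \cite[Section 4]{Schilhan2021}). With Lemma~\ref{lem:thin}, a standard Borel--Cantelli argument gives this for every splitting tree.

\begin{thm}
Every condition of $\SP$ forces that $2^\omega \cap V$ is null.
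\end{thm}

\begin{proof}
By density, it suffices to consider a condition $S$ with sets $I_k$ as in Lemma~\ref{lem:thin}. In $V$, fix an injection $e \colon 2^{<\omega} \to \omega$ that maps the sequences of length $n$ into $I_{2^n}$, for each $n$. In an extension by a generic filter containing $S$, let
$$N = \{z \in 2^\omega : \xgen(e(z \restriction n)) = 1 \text{ for infinitely many } n\}.$$
For each $n$, at most two sequences $u$ of length $n$ satisfy $\xgen(e(u)) = 1$. As $\sum_n 2 \cdot 2^{-n} < \infty$, the set $N$ is null. On the other hand, if $z \in 2^\omega \cap V$, then $\{e(z \restriction n) : n \in \omega\}$ is an infinite set in $V$. It is therefore split by $\xgen$, and so $z \in N$.
\end{proof}

\end{document}
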